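\documentclass[10pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\coker}{\operatorname{coker}}

\title{Non-Hausdorff Jacquet modules and undecidability of distinction
for Casselman--Wallach representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a negative answer to the question whether the homology of a
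Casselman--Wallach representation with respect to an algebraic subgroup is
always Hausdorff. It fails already for irreducible unitary representations
of $\GL_n(\R)$ and commutative unipotent subgroups. The reason is a
universality theorem: the cokernel on the Schwartz space of an arbitrary
system of linear differential operators with polynomial coefficients is a
direct summand of such a Jacquet module. We deduce that, for a fixed
representation and a fixed subgroup, no algorithm decides for which
characters the twisted Jacquet module is Hausdorff, or for which characters
the representation is distinguished.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout the paper, a Casselman--Wallach representation of a real
reductive group $G$ is a smooth admissible Fr\'echet representation of
moderate growth and finite length (see \cite{Wal}, chapter 11). We write
$\Sc(M)$ for the space of complex valued Schwartz functions on $M$.

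Let $\pi$ be such a representation. Let $N<G$ be a connected subgroup with
Lie algebra $\n$, and let $\psi$ be a character of $N$. The space of
coinvariants is
$$\pi_{N,\psi}=H_0(\n,\pi\otimes\psi^{-1})
=\pi\Big/\sum_{X\in\n}(X-d\psi(X))\pi ,$$
with the quotient topology. No closure is taken. If $N$ is unipotent we
call this space a (twisted) Jacquet module. Its continuous dual is the
space $\Hom_N(\pi,\psi)$ of continuous equivariant functionals, and $\pi$
is called $(N,\psi)$-distinguished if this dual is non-zero.

Homological algebra computes $\pi_{N,\psi}$, while representation theory
usually needs its dual. One can pass between the two without loss when the
homology is Hausdorff. This leads to the closed range problem:
\begin{center}
\emph{Is the homology of a Casselman--Wallach representation with respect
to an algebraic subgroup, and in particular a unipotent one, always
Hausdorff?}
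\end{center}

The answer is positive in many cases. For the nilradical of a minimal
parabolic subgroup and the trivial character it follows from Casselman's
comparison theorem (\cite{HT}, \cite{LLY}); on the general comparison
conjecture see the recent preprint \cite{Comp}. Twisted homology of the
mirabolic nilradical is treated in \cite{AGS}, and the homology that
appears in archimedean Bernstein--Zelevinsky theory in \cite{WZ}. Criteria
for Schwartz spaces of actions with finitely many orbits are given in
\cite{AGKL} and \cite{CS}. In the absence of a general theorem one works
with the maximal Hausdorff quotient, as is done for degenerate Whittaker
models in \cite{GGS}. We are not aware of a counterexample in the
literature.

We show that the answer is negative, and that Jacquet modules for
commutative unipotent subgroups are as complicated as arbitrary systems of
linear differential equations. For a character $\chi$ of $\R^\times$, let
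$\pi_\chi$ be the degenerate principal series representation of
$\GL_n(\R)$ on the smooth $\chi$-homogeneous functions on
$\R^n\setminus\{0\}$. If $|\chi|=|\cdot|^{-n/2}$, it is the space of smooth
vectors of an irreducible unitary representation (\cite{Vog}).

\begin{theorem}[Universality]\label{A}
Let $d\geq1$, let $D$ be a matrix of differential operators on $\R^d$ with
polynomial coefficients, and let $\coker D$ be its cokernel on vectors of
Schwartz functions. Then there exist numbers $n$ and $r$, algebraic
subgroups $N_0<N<H<\GL_n(\R)$ and a unitary character $\psi$ of $H$, such
that $N$ is commutative and unipotent, $[H:N]=4$, and for every $\chi$:
\begin{enumerate}
\item[(i)] $(\pi_\chi)_{N,\psi}\cong\Sc(\R^d)^r\oplus\coker D$;
\item[(ii)] $(\pi_\chi)_{H,\psi}\cong\coker D$;
\item[(iii)] $\coker D$ is a direct summand of the untwisted Jacquet module
$\pi_\chi/\n_0\pi_\chi$.
\end{enumerate}
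All three statements hold for topological vector spaces. If the
coefficients of $D$ lie in $\Q(i)$, the subgroups are defined over $\Q$.
\end{theorem}

Choosing $D$ suitably we get the following counterexamples.

\begin{theorem}\label{B}
In each of the following statements the subgroups are defined over $\Q$ and
the conclusion holds for every $\chi$.
\begin{enumerate}
\item[(i)] There is a commutative unipotent subgroup $N_0$ of some
$\GL_n(\R)$ such that $\n_0\pi_\chi$ is not closed in $\pi_\chi$.
\item[(ii)] There are an algebraic subgroup $H$ of some $\GL_n(\R)$ and a
unitary character $\psi$ of $H$ such that $\pi_\chi$ has non-zero
$(H,\psi)$-equivariant linear functionals, and none of them is continuous.
\item[(iii)] For every $j\geq0$ there are a commutative unipotent subgroup
$N$ of some $\GL_n(\R)$ and a unitary character $\psi$ of $N$ such that
$H_j(\n,\pi_\chi\otimes\psi^{-1})$ is not Hausdorff.
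\end{enumerate}
\end{theorem}

By parabolic induction, non-Hausdorff Jacquet modules also exist for the
real symplectic and orthogonal groups of large real rank (Proposition
\ref{induced}).

One might still hope for a criterion that tells when a Jacquet module is
Hausdorff, or when a representation is distinguished. The next theorem
shows that no effective criterion exists.

\begin{theorem}\label{C}
Let $\Sigma$ be a recursively enumerable set of positive integers.
\begin{enumerate}
\item[(i)] There are a commutative unipotent subgroup $N$ of some
$\GL_n(\R)$ and a unitary character $\psi$ of $N$ such that, for every
$\chi$ and every integer $\kappa>0$,
$$(\pi_\chi)_{N,\psi^\kappa}\text{ is not Hausdorff}\iff\kappa\in\Sigma .$$
\item[(ii)] There are an algebraic subgroup $H$ of some $\GL_n(\R)$ and
unitary characters $\varepsilon,\psi$ of $H$ such that, for every $\chi$
and every integer $\kappa>0$,
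$$\Hom_H(\pi_\chi,\varepsilon\psi^\kappa)\neq0\iff\kappa\in\Sigma .$$
\end{enumerate}
The subgroups are defined over $\Q$. In particular, if $\Sigma$ is not
recursive then both properties of $\kappa$ are undecidable.
\end{theorem}

The construction goes as follows. After a partial Fourier transform, all
generators of $\n$ but one act by multiplication by polynomials. These
polynomials cut out the product of $\R^d$ with a non-reduced point, whose
coordinate ring is a graded algebra $R=R_0\oplus R_1\oplus R_2$. The last
generator raises the degree by one, and its coefficients are the generators
of the Weyl algebra. We are free to choose the multiplication
$R_1\otimes R_1\to R_2$, and we use it to encode the system $D$.

Three known devices enter the proofs. The reduction of a system to a linear
pencil is Higman's linearization trick \cite{Hig}. The operator in Lemma
\ref{well} uses the classical obstruction to global solvability that comes
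from disconnected sublevel sets (see \cite{Hou}). Diophantine equations are
encoded by polynomials in commuting operators with integral spectrum, as is
done with Euler operators in \cite{DL} and with harmonic oscillators in
\cite{Kie}.

\subsection{Structure of the paper}

Section \ref{Prel} collects what we need about non-Hausdorff quotients,
Schwartz functions and the representations $\pi_\chi$. It ends with the
statement of the linearization lemma.

In section \ref{Univ} we construct the subgroups, compute their
coinvariants and deduce Theorem \ref{A}.

In section \ref{Counter} we prove Theorem \ref{B} and transfer the
counterexample to other groups.

In section \ref{Undec} we prove Theorem \ref{C}.

Section \ref{Summary} describes the cases that our examples leave open.

Appendix \ref{AppLin} contains the proof of the linearization lemma.

\section{Preliminaries}\label{Prel}

\subsection{Quotients and coinvariants}

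If $B$ is a linear subspace of a Fr\'echet space $V$, we give $V/B$ the
quotient topology. It is Hausdorff if and only if $B$ is closed. Cokernels
and homology spaces are topologized in the same way, and the sign $\cong$
always means an isomorphism of topological vector spaces.

\begin{definition}
A topological vector space $X$ is a \textbf{direct summand} of $Y$ if there
are continuous linear maps $X\to Y\to X$ whose composition is an
isomorphism.
\end{definition}

A direct summand of a Hausdorff space is Hausdorff, since it admits a
continuous injection into that space. The open mapping theorem gives the
following lemma.

\begin{lemma}\label{open}
Let $\rho:V\to V'$ be a continuous linear surjection of Fr\'echet spaces,
and let $B\subset V$ be a subspace that contains $\ker\rho$. Then $\rho$
induces an isomorphism $V/B\cong V'/\rho(B)$.
\end{lemma}

\begin{definition}
Let $H=\Gamma\ltimes N$, where $\Gamma$ is finite and $N$ is connected, and
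let $\psi$ be a character of $H$. We define $\pi_{H,\psi}$ to be the
$\psi|_\Gamma$-isotypic component of $\pi_{N,\psi}$.
\end{definition}

\begin{remark}\label{func}
The continuous dual of $\pi_{H,\psi}$ is $\Hom_H(\pi,\psi)$. Moreover,
every linear functional on $\pi_{H,\psi}$, continuous or not, defines an
$(H,\psi)$-equivariant functional on $\pi$. Indeed, for $X\in\n$ and
$v\in\pi$,
$$\psi(e^{X})^{-1}\pi(e^X)v-v
=(X-d\psi(X))\int_0^1\psi(e^{tX})^{-1}\pi(e^{tX})v\,dt .$$
\end{remark}

\subsection{Schwartz functions}

We denote the coordinate on $\R_{>0}$ by $\sigma$. As in \cite{AG1}
(Theorem 5.4.1), we identify $\Sc(\R_{>0}\times\R^k)$ with the space of
Schwartz functions on $\R^{k+1}$ that vanish for $\sigma\leq0$.
Multiplication by $\sigma$ and by $\sigma+1$ are automorphisms of this
space.

\begin{lemma}\label{had}
(i) Let $M$ be $\R^k$ or $\R_{>0}\times\R^k$, and let $z$ be the coordinate
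on $\R^l$. Suppose that $f\in\Sc(M\times\R^l)$ vanishes at $z=0$ together
with its derivatives in $z$ of order less than $j$. Then
$f=\sum_{|\alpha|=j}z^\alpha f_\alpha$ with
$f_\alpha\in\Sc(M\times\R^l)$.

(ii) Let $\kappa>0$. Restriction to $\sigma=\kappa$ maps
$\Sc(\R_{>0}\times\R^k)$ onto $\Sc(\R^k)$, and its kernel is
$(\sigma-\kappa)\Sc(\R_{>0}\times\R^k)$.
\end{lemma}

\begin{proof}
(i) Choose $\theta\in C_c^\infty(\R^l)$ that equals $1$ near $0$. Taylor's
formula with integral remainder gives $f=\sum_{|\alpha|=j}z^\alpha
g_\alpha$, and the functions $\theta g_\alpha$ are Schwartz. The remaining
part $(1-\theta)f$ is the product of $|z|^{2j}$ and a Schwartz function.

(ii) Surjectivity is clear. If $f$ is in the kernel, then by (i)
$f=(\sigma-\kappa)g$ with $g\in\Sc(\R^{k+1})$, and $g$ vanishes for
$\sigma\leq0$ because $f$ does.
\end{proof}

\subsection{The degenerate principal series}

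Let $\chi:\R^\times\to\C^\times$ be a continuous character. We put
$$\pi_\chi=\{F\in C^\infty(\R^n\setminus\{0\})\mid
F(\lambda x)=\chi(\lambda)F(x)\},\qquad
(gF)(x)=|\det g|^{-1/2}F(g^{-1}x).$$
Let $m=n-1$. We identify $F$ with the function $f(x)=F(x,1)$ on $\R^m$.
This model has the following standard properties.

\begin{itemize}
\item The affine group of $\R^m$ is a subgroup of $\GL_n(\R)$. Its elements
with determinant $\pm1$ act by $f\mapsto f\circ g^{-1}$.
\item Translation by $x\in\R^m$ increases each $C^k$-norm on $\pi_\chi$ by
a factor that is at most polynomial in $|x|$.
\item The space $\Sc(\R^m)$ embeds continuously in $\pi_\chi$, as the
functions $F$ that are flat on the hyperplane $x_n=0$.
\item Write $|\chi|=|\cdot|^\mu$. By homogeneity,
\begin{equation}\label{symbol}
|\partial^\alpha f(x)|\leq C_\alpha(f)\,(1+|x|)^{\mu-|\alpha|},
\end{equation}
where the $C_\alpha$ are continuous seminorms on $\pi_\chi$.
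\end{itemize}

\begin{notation}
Fix one of the coordinates on $\R^m$ and call it $s$. We use the Fourier
transform $\hat\varphi(\sigma)=\int\varphi(s)e^{-i\sigma s}ds$. Let
$E\subset\Sc(\R^m)$ be the closed subspace of functions whose Fourier
transform in $s$ vanishes for $\sigma\leq0$.
\end{notation}

\begin{lemma}\label{loc}
Let $\kappa>0$. Then $\partial_s-i\kappa$ is injective on $\pi_\chi$, and
the inclusion $E\subset\pi_\chi$ induces an isomorphism
$$E/(\partial_s-i\kappa)E\cong\pi_\chi/(\partial_s-i\kappa)\pi_\chi .$$
\end{lemma}

\begin{proof}
Choose $\varphi\in\Sc(\R)$ with $\hat\varphi\in C_c^\infty(\R_{>0})$ and
$\hat\varphi(\kappa)=1$. Put
$$\omega(s)=e^{i\kappa s}\Big(1_{s>0}
-\int_{-\infty}^se^{-i\kappa t}\varphi(t)\,dt\Big).$$
This function is bounded and decreases rapidly as $s\to\pm\infty$. It
satisfies $(\partial_s-i\kappa)\omega=\delta_0-\varphi$. Convolutions with
$\varphi$ and $\omega$ in the variable $s$ are continuous operators on
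$\pi_\chi$ and on $E$. They commute with $\partial_s$, and
\begin{equation}\label{homot}
f-\varphi*f=(\partial_s-i\kappa)(\omega*f).
\end{equation}

We claim that $f\mapsto\varphi*f$ maps $\pi_\chi$ continuously to $E$. Let
$\hat f(\eta)$ be the Fourier transform of the tempered distribution $f$ in
all $m$ variables. By (\ref{symbol}), the function $\partial^\beta(x^\alpha
f)$ is integrable if $|\beta|>\mu+|\alpha|+m$. For these $\beta$, the
function $\eta^\beta\partial^\alpha\hat f$ is therefore bounded by a
continuous seminorm of $f$. So outside any neighborhood of the origin $\hat
f$ is smooth and rapidly decreasing with all its derivatives. The Fourier
transform of $\varphi*f$ is $\hat\varphi(\sigma)\hat f(\eta)$, and the claim
follows.

By (\ref{homot}), convolution with $\varphi$ induces a continuous inverse
of the map between the quotients. If $(\partial_s-i\kappa)f=0$, then
(\ref{homot}) gives $f=\varphi*f\in E$. Thus $\hat f$ is a Schwartz function
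supported in $\sigma=\kappa$, and $f=0$.
\end{proof}

\subsection{Linearization of differential systems}

It is convenient to write differential operators as non-commutative
polynomials with \emph{real} coefficients.

\begin{notation}
Let $\mathcal F=\R\langle p_1,\dots,p_d,q_1,\dots,q_d\rangle$ be the free
associative algebra. Put $\xi_0=1$, and $\xi_k=p_k$, $\xi_{d+k}=q_k$ for
$1\leq k\leq d$. We use $q_1,\dots,q_d$ also as coordinates on $\R^d$, and
put $\Sc_+=\Sc(\R_{>0}\times\R^d)$. The algebra $\mathcal F$ acts on
$\Sc_+$: the element $q_k$ acts by multiplication and
$$p_k\mapsto-i\sigma^{-1}\partial_{q_k}.$$
For a matrix $P$ over $\mathcal F$, let $\coker_+P$ be its cokernel on
vectors with entries in $\Sc_+$. For $\kappa>0$, let $P_\kappa$ be the
matrix of differential operators on $\R^d$ obtained by setting
$\sigma=\kappa$.
\end{notation}

By Lemmas \ref{open} and \ref{had}, restriction to $\sigma=\kappa$ gives
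\begin{equation}\label{special}
\coker_+P\big/(\sigma-\kappa)\coker_+P\cong\coker P_\kappa .
\end{equation}

\begin{remark}\label{real}
The element $c=q_1p_1-p_1q_1\in\mathcal F$ acts as $i\sigma^{-1}$. Hence
every matrix $D$ of differential operators with complex polynomial
coefficients equals $P_1$ for some matrix $P$ over $\mathcal F$: write $D$
in terms of the $p_k$ and $q_k$, and replace $i$ by $c$. If $D$ has
coefficients in $\Q(i)$ then $P$ has rational coefficients.
\end{remark}

\begin{lemma}[Linearization]\label{lin}
Let $P$ be a matrix over $\mathcal F$. Then there exist real $a\times b$
matrices $M_0,\dots,M_{2d}$, whose columns together span $\R^a$, and an
isomorphism
$$\coker_+P\cong\coker_+\Lambda,\qquad\text{where }
\Lambda=\sum_{k=0}^{2d}M_k\xi_k,$$
that commutes with multiplication by $\sigma$. If $P$ has rational
coefficients then the $M_k$ are rational.
\end{lemma}

The proof is given in Appendix \ref{AppLin}.

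\section{The universality theorem}\label{Univ}

\subsection{Construction of the subgroups}\label{constr}

Fix a matrix $P$ over $\mathcal F$, and matrices $M_k$ as in Lemma
\ref{lin}. Let $e_1,\dots,e_b$ be the standard basis of $\R^b$. Put
$$r=2d+1+b,\qquad m=1+2r+d,\qquad n=m+1 .$$
We denote the coordinates on $\R^m$ by $s$, $q=(q_1,\dots,q_d)$,
$v=(v_0,\dots,v_{r-1})$ and
$$y=(y_0,\dots,y_{r-1})=(w_0,\dots,w_{2d},u_1,\dots,u_b).$$

\begin{definition}
Define a linear map from the real quadratic forms in $y$ to $\R^a$ by
\begin{equation}\label{mult}
w_kw_{k'}\mapsto0,\qquad u_ju_{j'}\mapsto0,\qquad w_ku_j\mapsto M_ke_j .
\end{equation}
It is onto, by the choice of the $M_k$. Let $Q$ be its kernel, and let
$R=\R[y]/(Q)$.
\end{definition}

Every cubic monomial in $y$ contains two factors $w$ or two factors $u$, so
it lies in the ideal $(Q)$. Hence
\begin{equation}\label{ring}
R=\R\oplus W\oplus U\oplus\R^a .
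\end{equation}
Here $W$ and $U$ have bases $(w_k)$ and $(u_j)$, and products of elements of
degree one are given by (\ref{mult}).

\begin{definition}
Let $\n_0$ be the real span of the following affine vector fields on
$\R^m$:
\begin{align*}
C_l&=\partial_{v_l}-y_l\,\partial_s &&(0\leq l<r),\\
Z_B&=\sum_{l,l'}B_{ll'}\,y_l\,\partial_{v_{l'}}
&&(B\text{ a real }r\times r\text{ matrix with }y^tBy\in Q),\\
L&=\partial_{v_0}
+\sum_{k=1}^d\big(w_k\,\partial_{q_k}+q_k\,\partial_{v_{d+k}}\big).
\end{align*}
Let $\n=\n_0\oplus\R\partial_s$.
\end{definition}

These fields commute. Indeed, no coefficient depends on $s$ or $v$, no
field differentiates in $y$, and $L$ is the only one that involves $q$ or
$\partial_q$. They act on affine functions by strictly triangular matrices,
with respect to the order $1,y,q,v,s$. Therefore $\n_0$ and $\n$ are the Lie
algebras of commutative unipotent algebraic subgroups $N_0<N$ of the affine
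group, and hence of $\GL_n(\R)$. We identify the elements of these Lie
algebras with the vector fields by which they act on $\pi_\chi$.

Let $\gamma_w$ be the linear map that changes the signs of $y_l$ and $v_l$
for all $l\leq2d$, and let $\gamma_u$ do the same for all $l>2d$. They
generate a group $\Gamma\cong(\Z/2)^2$. Each element of $\Gamma$ fixes
$\partial_s$ and multiplies $C_l$ and $L$ by signs. It also preserves $Q$,
and hence the span of the $Z_B$. So $\Gamma$ normalizes $N_0$ and $N$.

\begin{definition}
Put $H=\Gamma\ltimes N$. For $\kappa>0$, let $\psi_\kappa$ be the unitary
character of $H$ that is trivial on $\Gamma\ltimes N_0$ and satisfies
$d\psi_\kappa(\partial_s)=i\kappa$. Let $\varepsilon$ be the character of
$H$ that is trivial on $N$ and equals $-1$ on $\gamma_w$ and $\gamma_u$.
\end{definition}

For an integer $\kappa$ we have $\psi_\kappa=\psi_1^\kappa$. If $P$ has
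rational coefficients then $N_0$, $N$ and $H$ are defined over $\Q$.

\subsection{Computation of the coinvariants}

The main result of this section is the following form of Theorem \ref{A},
in which the character varies.

\begin{theorem}\label{main}
For every $\chi$ and every $\kappa>0$,
$$(\pi_\chi)_{N,\psi_\kappa}\cong\Sc(\R^d)^r\oplus\coker P_\kappa,
\qquad
(\pi_\chi)_{H,\varepsilon\psi_\kappa}\cong\coker P_\kappa .$$
\end{theorem}

We deduce it from a computation on the subspace $E$, which is stable under
$\n$ and $\Gamma$.

\begin{proposition}\label{comp}
There is an isomorphism
$$E/\n_0E\cong\Sc_+^{\,r}\oplus\coker_+P$$
under which $\partial_s$ becomes multiplication by $i\sigma$, and the
$\varepsilon$-isotypic component for $\Gamma$ becomes $\coker_+P$.
\end{proposition}

\begin{proof}
We divide by the three kinds of generators in turn, applying Lemma
\ref{open} each time.

\smallskip
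Step 1. The fields $C_l$.

Put $V=\Sc(\R_{>0}\times\R^r\times\R^d)$ and define $\rho:E\to V$ by
$$(\rho f)(\sigma,y,q)=\int f(s,y,v,q)\,e^{-i\sigma(s+y\cdot v)}\,ds\,dv .$$
This is the Fourier transform in $(s,v)$, with dual variables
$(\sigma,\nu)$, followed by restriction to $\nu=\sigma y$. The Fourier
transform identifies $E$ with $\Sc(\R_{>0}\times\R^{2r+d})$ and takes $C_l$
to multiplication by $i(\nu_l-\sigma y_l)$. The polynomial change of
variables $z=\nu-\sigma y$ preserves this Schwartz space. By Lemma
\ref{had}, $\rho$ is onto and its kernel is $\sum_lC_lE$.

The map $\rho$ takes $\partial_{v_l}$ to multiplication by $i\sigma y_l$,
and $\partial_{q_k}=i\sigma p_k$. So the remaining fields act on $V$ by
\begin{equation}\label{act}
\partial_s\mapsto i\sigma,\qquad Z_B\mapsto i\sigma\,y^tBy,\qquad
L\mapsto i\sigma\sum_{k=0}^{2d}w_k\xi_k .
\end{equation}
The elements $\gamma_w$ and $\gamma_u$ act on $V$ by changing the signs of
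$w$ and of $u$.

\smallskip
Step 2. The fields $Z_B$.

Since $\sigma$ is invertible on $V$, the sum of the images of the $Z_B$ is
$QV$. Define $\tau:V\to R\otimes_\R\Sc_+$ by taking the Taylor polynomial of
degree two at $y=0$ and reducing it modulo $Q$. This map is a continuous
surjection. It is $\R[y]$-linear, because cubic monomials vanish in $R$, and
it commutes with $\sigma$, the $\xi_k$ and $\Gamma$.

Its kernel is $QV$. Clearly it contains $QV$. Conversely, if $\tau f=0$
then the Taylor polynomial of $f$ is a finite sum $\sum g_\beta(y)f_\beta$
with $g_\beta\in Q$ and $f_\beta\in\Sc_+$. Let $\theta\in C_c^\infty(\R^r)$
equal $1$ near $0$. Then $f-\sum g_\beta\theta f_\beta$ vanishes to order
three at $y=0$. By Lemma \ref{had} it is a combination of cubic monomials
with coefficients in $V$, and so it lies in $QV$.

\smallskip
Step 3. The field $L$.

We have shown that $E/\n_0E$ is the cokernel of $\sum_kw_k\otimes\xi_k$ on
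$R\otimes\Sc_+$. In terms of (\ref{ring}), this operator vanishes on
$W\otimes\Sc_+$ and on $\R^a\otimes\Sc_+$, and
$$1\otimes g\mapsto\sum_kw_k\otimes\xi_kg\in W\otimes\Sc_+,\qquad
u_j\otimes g\mapsto\sum_kM_ke_j\otimes\xi_kg\in\R^a\otimes\Sc_+ .$$
Since $\xi_0=1$, the image of the first map is the graph of a continuous
operator $\Sc_+\to\Sc_+^{2d}$, and its cokernel is $\Sc_+^{2d}$. The second
map is $\Lambda$. Hence the four summands of (\ref{ring}) contribute
$$\Sc_+,\qquad\Sc_+^{2d},\qquad\Sc_+^{\,b},\qquad
\coker_+\Lambda\cong\coker_+P .$$
The pair $(\gamma_w,\gamma_u)$ acts on them by $(1,1)$, $(-1,1)$, $(1,-1)$
and $(-1,-1)$. Since $1+2d+b=r$, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The isomorphism of Lemma \ref{loc} commutes with $\n_0$ and $\Gamma$. So
$(\pi_\chi)_{N,\psi_\kappa}$ is the cokernel of $\partial_s-i\kappa$ on
$E/\n_0E$. The theorem now follows from Proposition \ref{comp}, Lemma
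\ref{had}(ii) and (\ref{special}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Remark \ref{real}, $D=P'_1$ for some matrix $P'$ over $\mathcal F$.
Append a square block of columns to it, and put
$$P=\big(\,P'\ \big|\ (c^2+1)\,\mathrm{Id}\,\big).$$
The element $c^2+1$ acts as $1-\sigma^{-2}$, so $\coker P_1=\coker D$. Apply
the construction to $P$ and take $\psi=\varepsilon\psi_1$. Statements (i)
and (ii) are Theorem \ref{main} with $\kappa=1$.

On $\Sc_+$, the operator $1-\sigma^{-2}$ is the product of $\sigma-1$ and an
automorphism. Hence $\sigma-1$ annihilates $\coker_+P$, and by
(\ref{special}) restriction to $\sigma=1$ is an isomorphism
$\coker_+P\cong\coker D$. This isomorphism is the composition of the
continuous maps
$$\coker_+P\to E/\n_0E\to\pi_\chi/\n_0\pi_\chi
\to(\pi_\chi)_{N,\psi_1}\to\coker D .$$
This proves (iii).
\end{proof}

\section{Non-Hausdorff Jacquet modules}\label{Counter}

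\subsection{An operator with dense range that is not onto}

Let $(t,x)=(q_1,q_2)$ be coordinates on $\R^2$, and put
$$T=c\,p_1+(1+q_2^2)(q_1^2-1)\in\mathcal F,\qquad\text{so that}\qquad
T_\kappa=\kappa^{-2}\partial_t+(1+x^2)(t^2-1).$$

\begin{lemma}\label{well}
For every $\kappa>0$, the image of $T_\kappa$ is a proper dense subspace of
$\Sc(\R^2)$.
\end{lemma}

\begin{proof}
Put $\lambda=\kappa^2(1+x^2)$ and $\beta(t)=t^3/3-t$. Then
$\kappa^2T_\kappa=e^{-\lambda\beta}\circ\partial_t\circ e^{\lambda\beta}$.
Consider the formula
\begin{equation}\label{solve}
f(t,x)=\int_{-\infty}^te^{\lambda(\beta(t')-\beta(t))}g(t',x)\,dt' .
\end{equation}

If $g\in C_c^\infty(\R^2)$, it defines a smooth solution of
$\kappa^2T_\kappa f=g$. This solution vanishes for $t\ll0$ and for large
$|x|$. For $t\gg0$ it equals $e^{-\lambda\beta(t)}$ times a function in
$C_c^\infty(\R_x)$. Hence $f$ is Schwartz, and the image is dense.

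On the other hand, let $f$ be any Schwartz function and
$g=\kappa^2T_\kappa f$. Then $e^{\lambda\beta}f\to0$ as $t\to-\infty$, so
(\ref{solve}) holds. We have $\beta(-1)=2/3$ and $\beta(1)=-2/3$. Choose
$\theta\in C_c^\infty(\R)$ with $\theta\geq0$ and $\int\theta=1$, supported
in a small neighborhood of $-1$ on which $\beta>1/2$. For the Schwartz
function $g=\theta(t)e^{-\lambda}$, formula (\ref{solve}) gives
$$f(1,x)\geq e^{\lambda(1/2+2/3-1)}=e^{\lambda/6},$$
which is unbounded. So this $g$ is not in the image.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

By Lemma \ref{well}, $\coker T_1$ is a non-zero space with the indiscrete
topology. It is not Hausdorff, and it has non-zero linear functionals, all
of which are discontinuous. Statements (i) and (ii) now follow from Theorem
\ref{A} for $D=T_1$ and Remark \ref{func}.

Let us prove (iii). Apply the construction of subsection \ref{constr} to
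the row $P=(T,0,\dots,0)$, with enough zeros that $r(r-1)/2\geq j$. Take
$\psi=\psi_1$. Let $\mathfrak b$ be the span of $L$ and the $Z_B$. It is a
complement in $\n$ to the span of $\partial_s$ and the $C_l$.

By Lemma \ref{loc}, $\partial_s-i$ is injective on $\pi_\chi$. The Fourier
transform in $(s,v)$ identifies its cokernel with $\Sc(\R^{2r+d})$, where the
$C_l$ act by the independent linear forms $i(\nu_l-y_l)$. By Lemma
\ref{had}, the operators $\partial_s-i,C_0,\dots,C_{r-1}$ therefore form a
regular sequence on $\pi_\chi$, with quotient $V_1=\Sc(\R^r\times\R^d)$.
Thus the natural map of Koszul complexes
$$K=\textstyle\bigwedge^\bullet\n\otimes\pi_\chi\otimes\psi^{-1}
\longrightarrow K'=\bigwedge^\bullet\mathfrak b\otimes V_1$$
is a continuous quasi-isomorphism. The induced bijections on homology are
topological isomorphisms. Indeed, denoting cycles by $\mathcal Z_j$, the map
$\mathcal Z_j(K)\oplus K'_{j+1}\to\mathcal Z_j(K')$ is a continuous
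surjection of Fr\'echet spaces, and hence is open.

Let $\mathfrak b_0\subset\mathfrak b$ consist of the $Z_B$ with $B$
antisymmetric. It has dimension $r(r-1)/2$, and by (\ref{act}) it acts on
$V_1$ by zero. Choosing a complement $\mathfrak b_1$ we get
$$K'=\textstyle\bigwedge^\bullet\mathfrak b_0\otimes
\big(\bigwedge^\bullet\mathfrak b_1\otimes V_1\big),$$
with zero differential on the first factor. So
$\bigwedge^j\mathfrak b_0\otimes H_0(K')$ is a direct summand of $H_j(K')$.
Here $\bigwedge^j\mathfrak b_0\neq0$, and
$H_0(K')\cong(\pi_\chi)_{N,\psi}$ is not Hausdorff by Theorem \ref{main}.
\qed

\subsection{Other reductive groups}

\begin{proposition}\label{induced}
Let $n$ be as in Theorem \ref{B}(i). Let $G$ be a real reductive algebraic
group that has a parabolic subgroup with a Levi factor of the form
$\GL_n(\R)\times G'$. Then there are a Casselman--Wallach representation
$\Pi$ of $G$ and a unipotent algebraic subgroup $N'<G$ such that $\n'\Pi$ is
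not closed in $\Pi$.
\end{proposition}

This applies to $\mathrm{Sp}_{2k}(\R)$ for $k\geq n$, and to
$\mathrm{SO}(k,l)$ for $k,l\geq n$.

\begin{proof}
Let $\mathsf P$ be the parabolic subgroup, $\delta$ its modular character
(the absolute value of the determinant of the adjoint action on its
nilradical), and $\bar U$ the unipotent radical of the opposite parabolic
subgroup. Inflate $\pi_\chi$ to $\mathsf P$. Let $\Pi$ be the space of smooth
functions $f:G\to\pi_\chi$ with $f(pg)=\delta(p)^z\pi_\chi(p)f(g)$, on which
$G$ acts by right translations. Take $N_0$ from Theorem \ref{B}(i), and put
$N'=N_0\ltimes\bar U$.

For large real $z$, the standard intertwining integral
$Jf=\int_{\bar U}f(\bar u)\,d\bar u$ defines a continuous map
$J:\Pi\to\pi_\chi$ (\cite{Wal}, section 10.1). It is $\bar U$-invariant and
$N_0$-equivariant. So it induces a continuous map
$\Pi/\n'\Pi\to\pi_\chi/\n_0\pi_\chi$.

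For $\theta\in\Sc(\bar U)$ and $F\in\pi_\chi$, let $\theta\otimes F\in\Pi$ be
the function that equals $\theta(\bar u)F$ on $\bar U$ and vanishes off the
open cell $\mathsf P\bar U$. Fix $\theta$ with integral $1$. For $X\in\n_0$
we have
$$X(\theta\otimes F)=\theta\otimes XF+\theta_X\otimes F,$$
where $\theta_X$ is the derivative of $\theta$ along the conjugation action
of $X$. Conjugation by $N_0$ preserves the Haar measure, so
$\int\theta_X=0$.

By the de Rham theorem for Schwartz functions \cite{AG2}, the Schwartz de
Rham complex of an affine Nash manifold computes its compactly supported
cohomology. For $\bar U$, in top degree, this says that a Schwartz function
with integral zero is a sum of derivatives of Schwartz functions along
invariant vector fields. Hence $\theta_X\otimes F\in\n'\Pi$.

Thus $F\mapsto\theta\otimes F$ induces a continuous map
$\pi_\chi/\n_0\pi_\chi\to\Pi/\n'\Pi$. Since $J(\theta\otimes F)=F$, the
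non-Hausdorff space $\pi_\chi/\n_0\pi_\chi$ is a direct summand of
$\Pi/\n'\Pi$.
\end{proof}

\section{Undecidability}\label{Undec}

We use the solution of Hilbert's tenth problem in the following form (see
\cite{Mat}).

\begin{theorem}[Davis--Putnam--Robinson--Matiyasevich]\label{DPRM}
Let $\Sigma$ be a recursively enumerable set of positive integers. Then
there is a polynomial $\Phi\in\Z[A,X_1,\dots,X_k]$ such that a positive
integer $\kappa$ lies in $\Sigma$ if and only if the set
$$\Omega_\kappa=\{\alpha\in\Z_{\geq0}^k\mid\Phi(\kappa,\alpha)=0\}$$
is non-empty.
\end{theorem}

Fix such a $\Phi$, and let $e$ be a bound for its degree. Let
$\tilde\Phi(A,X,Y)=Y^e\Phi(A/Y,X/Y)$ be its homogenization. In this section
we number the generators of the free algebra from $0$ to $k$. Put
$$h_j=\tfrac12(p_j^2+q_j^2),\qquad
\Theta=4h_0^2+(q_0p_0-p_0q_0)^2,\qquad
\Delta=\tilde\Phi(1,\,h_1-h_0,\dots,h_k-h_0,\,2h_0).$$
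The factors in $\Delta$ may be ordered in any way, since the $h_j$ act by
commuting operators.

\begin{notation}
For $\Omega\subset\Z_{\geq0}^k$ and a Fr\'echet space $F$, let
$\mathbf s(\Omega,F)$ be the space of rapidly decreasing $F$-valued
functions on $\Omega$.
\end{notation}

\begin{lemma}\label{osc}
Let $\kappa$ be a positive integer and $l\geq0$. Let $\Theta_\kappa$ and
$\Delta_\kappa$ act on $\Sc(\R^{k+1}\times\R^l)$ in the first $k+1$
variables. Then the quotient by the sum of their images is isomorphic to
$\mathbf s(\Omega_\kappa,\Sc(\R^l))$. The isomorphism commutes with the
polynomial differential operators in the last $l$ variables.
\end{lemma}

\begin{proof}
Expand in Hermite functions of $\sqrt\kappa\,q_0,\dots,\sqrt\kappa\,q_k$.
This identifies $\Sc(\R^{k+1}\times\R^l)$ with
$\mathbf s(\Z_{\geq0}^{k+1},\Sc(\R^l))$ (see \cite{RS}, appendix to section
V.3). On the coefficient with index $(\alpha_0,\dots,\alpha_k)$, the element
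$h_j$ acts by $(\alpha_j+\frac12)/\kappa$. Hence $\kappa^2\Theta_\kappa$ and
$\kappa^e\Delta_\kappa$ act by the integers
$$(2\alpha_0+1)^2-1\qquad\text{and}\qquad
\tilde\Phi(\kappa,\,\alpha_1-\alpha_0,\dots,\alpha_k-\alpha_0,\,
2\alpha_0+1).$$
Their common zero set is $\{0\}\times\Omega_\kappa$. Division by non-zero
integers preserves rapid decrease. So the sum of the two images consists
exactly of the sequences that vanish on $\{0\}\times\Omega_\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
In both parts we take $\psi=\psi_1$.

(ii) Apply the construction of subsection \ref{constr} to the row
$P=(\Theta,\Delta)$. By Theorem \ref{main} and Lemma \ref{osc},
$$(\pi_\chi)_{H,\varepsilon\psi^\kappa}\cong\mathbf s(\Omega_\kappa,\C).$$
The continuous dual of this space is non-zero if and only if
$\Omega_\kappa\neq\emptyset$, that is, if and only if $\kappa\in\Sigma$.

(i) Add two more variables, and let $T$ be the element of section
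\ref{Counter} written in these variables. Apply the construction to the row
$P=(\Theta,\Delta,T)$. By Theorem \ref{main} and Lemma \ref{osc},
$$(\pi_\chi)_{N,\psi^\kappa}\cong\Sc(\R^{k+3})^r\oplus
\Big(\mathbf s(\Omega_\kappa,\Sc(\R^2))\big/
T_\kappa\,\mathbf s(\Omega_\kappa,\Sc(\R^2))\Big).$$
If $\Omega_\kappa$ is empty, this space is Hausdorff. Otherwise, any point
of $\Omega_\kappa$ gives a direct summand isomorphic to $\coker T_\kappa$,
which is not Hausdorff by Lemma \ref{well}.
\end{proof}

\begin{remark}
The proof of (ii) applies to any polynomial $\Phi$ with integer
coefficients. It shows that the multiplicity
$\dim\Hom_H(\pi_\chi,\varepsilon\psi^\kappa)$ is the number of solutions of
$\Phi(\kappa,\alpha)=0$ in non-negative integers, both being finite or both
infinite.
\end{remark}

\section{Possible extensions}\label{Summary}

By Theorem \ref{A}, the closed range problem for Jacquet modules contains
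the closed range problem for all polynomial differential systems on the
Schwartz space. A positive theorem must therefore restrict the subgroup or
the representation. Commutativity of the subgroup is not a sufficient
restriction, even together with irreducibility and unitarity of the
representation.

The subgroups that we construct are not nilradicals of parabolic subgroups,
and we do not address reductive or spherical subgroups. In particular, our
results do not contradict the comparison conjectures, and they do not decide
whether twisted Jacquet modules for nilradicals of parabolic subgroups are
always Hausdorff.

The representations $\pi_\chi$ are not tempered, and the construction uses
their small size. It is this that allows linear conditions on the Lie
algebra to cut out a non-reduced point. We do not know whether a Jacquet
module of a tempered representation can fail to be Hausdorff.

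\appendix

\section{Proof of Lemma \ref{lin}}\label{AppLin}

Suppose that $P=P'+XY$, where $X$ is a column and $Y$ is a row over
$\mathcal F$. Then
$$\begin{pmatrix}\mathrm{Id}&-X\\0&1\end{pmatrix}
\begin{pmatrix}P'&X\\-Y&1\end{pmatrix}
\begin{pmatrix}\mathrm{Id}&0\\Y&1\end{pmatrix}
=\begin{pmatrix}P&0\\0&1\end{pmatrix}.$$
The outer factors act by topological automorphisms that commute with
$\sigma$. Hence the move
\begin{equation}\label{move}
P\rightsquigarrow\begin{pmatrix}P'&X\\-Y&1\end{pmatrix}
\end{equation}
preserves $\coker_+$ together with the action of $\sigma$.

\smallskip
Step 1. Lowering the degree.

Write each entry of $P$ as a real linear combination of words in the
generators. Suppose that the entry in row $j$ and column $l$ contains a term
$\lambda\,\xi_k\omega$, where $\lambda\in\R$, $k\geq1$ and $\omega$ is a
non-empty word. Let $X$ have the single non-zero entry $\lambda\xi_k$ in
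place $j$, and let $Y$ have the single non-zero entry $\omega$ in place $l$.
Apply (\ref{move}) with $P'=P-XY$. The sum of $(\text{length}-1)$ over all
non-constant terms of the matrix drops by one. After finitely many moves the
matrix has the form $\sum_kM_k\xi_k$ with real $M_k$.

\smallskip
Step 2. Making the columns span.

For each row $j$ of the matrix obtained in Step 1, apply (\ref{move}) once
more, with $Y=0$ and with $X$ having the single non-zero entry $q_1$ in
place $j$. In the new column, the coefficient of $q_1$ is the $j$-th basis
vector, and the coefficient of $1$ is the basis vector of the new row. Later
moves of this kind only extend this column by zeros. At the end, every
standard basis vector of $\R^a$ is a column of one of the $M_k$.

Both steps preserve rationality of the coefficients. \qed

\end{document}
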